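# Completeness of Floquet Solutions for DDEs with Incommensurate Period and Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Floquet theorem for real analytic periodic systems of delay differential equations whose period is an irrational multiple of the maximal delay. If the cocycle generated by the coefficient of the maximal delay is regular, then the Floquet solutions span a dense subspace of the state space, no nontrivial solution decays superexponentially, and the multipliers obey a Weyl law determined by the Lyapunov exponents of that cocycle. Any combination of shorter discrete and distributed delays is allowed. We also treat scalar equations with one delay and sign-changing feedback, where completeness is known to fail if the period equals the delay. For irrational periods it holds outside a parameter set of capacity zero.

## 1 Introduction

The local theory of limit cycles rests on Floquet's theorem. For an ordinary differential equation (ODE), this theorem says that every solution of the linearization around a cycle is a combination of Floquet solutions, which are products of exponentials, polynomials and periodic functions.

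For delay differential equations (DDEs), the finitely many critical Floquet solutions suffice to construct periodic center manifolds [16] and normal forms [17]. Whether all Floquet solutions together describe the whole state space is an older question, going back to Hahn [11] and Stokes [24]. The available answers require the period and the delay to be rationally related. Along a branch of cycles the period varies, so this requirement typically excludes almost every cycle.

The aim of this paper is to answer the question when the ratio is irrational.

### 1.1 Background

Scale time so that the maximal delay is $1$, and consider the classical DDE
$$\dot x(t)=F(x_t),\qquad x_t(\theta):=x(t+\theta),\quad \theta\in[-1,0], \tag{1.1}$$
with $x(t)\in\mathbb R^n$ and $F$ analytic. A $T$-periodic solution $\gamma$ is analytic [21], and so is the coefficient $L(t):=DF(\gamma_t)$ of the linearized equation
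$$\dot y(t)=L(t)y_t. \tag{1.2}$$
Let $U(t,s)$ be the evolutionary system of (1.2) on $X:=C([-1,0],\mathbb C^n)$. Each Floquet multiplier $\lambda$, that is, each nonzero eigenvalue of $U(s+T,s)$, gives a splitting $X=E_\lambda(s)\oplus R_\lambda(s)$ into its generalized eigenspace and an invariant complement [7, 16]. We call (1.2) *complete* if
$$\overline{\bigoplus_\lambda E_\lambda(s)}=X\quad\text{and}\quad\bigcap_\lambda R_\lambda(s)=\{0\},\qquad\forall s\in\mathbb R. \tag{1.3}$$
The second condition excludes *small solutions*, which decay faster than every exponential and are invisible to the spectrum.

When the delay is a multiple of the period, completeness can be studied through characteristic matrices, see [12, Chapter 8] and the monograph of Kaashoek and Verduyn Lunel [14]. A basic result of that theory concerns
$$\dot y(t)=a(t)y(t)+b(t)y(t-1). \tag{1.4}$$
If $T=1$ and the zeros of $b$ are isolated, then (1.4) is complete exactly when $b$ does not change sign. Small solutions of equations with analytic coefficients were studied by Cooke and Verduyn Lunel [5].

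For general $T$, the characteristic matrices of Sieber and Szalai [23] capture finitely many multipliers at a time. The characteristic operator of Lentjes and de Wolff [18] captures all of them, but does not tell how many there are. For (1.4) with $b$ of one sign, Mallet-Paret, Sell and Nussbaum [19, 20] obtained infinitely many multipliers from lap numbers and positivity. Those tools are unavailable for general systems, several delays or sign-changing feedback. To our knowledge, no completeness theorem for irrational $T$ is known in these cases.

Let $B(t)$ be the matrix multiplying $y(t-1)$ in (1.2), and let $\chi_1\geq\dots\geq\chi_n$ be the Lyapunov exponents of the products $B(t)B(t-1)\cdots B(t-N+1)$. Suppose that these exponents do not change when $t$ is moved slightly off the real axis. For real $B$, this is *regularity* in the sense of Avila's global theory [1, 2]. We prove that (1.2) is then complete for every irrational $T$, and that
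$$\#\{\lambda:|\lambda|>r\}\sim\frac{e^{\chi_1}+\dots+e^{\chi_n}}{\pi}\,r^{-1/T},\qquad r\downarrow0. \tag{1.5}$$
A coefficient $b$ that changes sign in (1.4) is never regular. Nevertheless, we prove that for irrational $T$ and analytic $a,b$, the equation with $b$ replaced by $b+\beta$ is complete for all real $\beta$ outside a set of capacity zero. So the sign criterion for $T=1$ does not extend to irrational periods.

The proofs borrow several ideas. Counting eigenvalues through singular values and subharmonic functions is familiar from non-selfadjoint spectral theory [10]. Exceptional sets of capacity zero appear in Christiansen's work on resonances [3]. The link between Fuglede–Kadison determinants and Lyapunov exponents is found in [6], and the weighted estimate is of Combes–Thomas type [4]. The main new step is a lower bound for the determinant that needs neither randomness nor positivity (Proposition 3.4).

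### 1.2 Overview

In Section 2 we rescale the characteristic operator and obtain an upper bound for its determinant. We show that if this bound is attained, then the Weyl law holds and small solutions decay faster than factorially.

In Section 3 we prove that the bound is attained, see Theorem 3.5 for systems and Theorem 3.8 for sign-changing feedback. Corollaries 3.9 and 3.10 apply these results to cycles of (1.1). Appendix A contains the weighted estimate, and Appendix B shows that only the zero solution decays faster than factorially.

## 2 Characteristic operators and their determinants

### 2.1 Periodic linear equations

Throughout, $T>0$ is irrational, $\omega:=2\pi/T$, and $\langle\cdot\rangle$ denotes the mean over one period. Let $L:\mathbb R\to\mathcal L(X,\mathbb C^n)$ be analytic and $T$-periodic. Then (1.2) takes the form
$$\dot y(t)=B(t)y(t-1)+\int_{(-1,0]}A(t,\theta)y(t+\theta)\,d\mu(\theta), \tag{2.1}$$
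where $\mu$ is a finite positive measure, and $B$ and $A(\cdot,\theta)$ are $T$-periodic, holomorphic and uniformly bounded on a strip $|\operatorname{Im}t|<2\rho$. Indeed, let $B(t)$ be the mass of the measure $L(t)$ at $-1$. The Fourier coefficients $L_k$ of the remainder decay exponentially. For small $\rho$ we can therefore take $\mu=\sum_k e^{2\rho\omega|k|}|L_k|$ and $A=\sum_k e^{ik\omega t}\,dL_k/d\mu$.

We always assume that $\det B\not\equiv0$. With $B_N(t):=B(t)\cdots B(t-N+1)$, the Lyapunov exponents are the finite numbers defined by
$$\chi_1+\dots+\chi_k=\lim_{N\to\infty}\frac1N\big\langle\log\|\wedge^kB_N\|\big\rangle.$$
Put $c:=\sum_je^{\chi_j}$. Let $\nu$ be the rotation invariant measure on $\mathbb C\setminus\{0\}$ with $\nu(\{|z|>s\})=\frac c\pi s^{-1/T}$. We say that the *Weyl law* holds along a sequence $r\downarrow0$ if
$$r^{1/T}\sum_\lambda\delta_{\lambda/r}\to\nu\quad\text{vaguely on }\mathbb C\setminus\{0\}, \tag{2.2}$$
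where multipliers are counted with algebraic multiplicity.

We also need the *transposed equation*, which has the same form as (2.1):
$$\dot v(t)=B(1-t)^\top v(t-1)+\int A(-t-\theta,\theta)^\top v(t+\theta)\,d\mu(\theta). \tag{2.3}$$

**Definition 2.1.** A *small solution* is a locally bounded measurable function $y$ on some $[s-1,\infty)$ that is locally absolutely continuous on $(s,\infty)$, solves the equation almost everywhere there, and satisfies $e^{kt}y(t)\to0$ as $t\to\infty$ for every $k$. It is *trivial* if it vanishes almost everywhere.

**Lemma 2.2.** *If all small solutions of (2.1) and (2.3) are trivial, then (2.1) is complete.*

*Proof.* After a translation we may take $s=0$ in (1.3). Put $U:=U(T,0)$, and let $Q_r$ be its spectral projection for $\{|z|\leq r\}$, so that $\|U^kQ_r\|=O((2r)^k)$. If $\varphi\in\bigcap R_\lambda(0)$, then $\varphi=Q_r\varphi$ for all $r>0$. Hence $\varphi$ generates a small solution, and $\varphi=0$.

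Suppose that $x^\star\in X^\star$ annihilates every $E_\lambda(0)$. Then $x^\star=x^\star Q_r$ for all $r$, so $\|x^\star U^k\|^{1/k}\to0$. For compactly supported $f\in L^1$, let $x^f$ solve $\dot x=L(t)x_t+f$ and vanish for very negative times. If $f$ is supported in $[-(k+1)T,-kT]$, then $|x^\star(x_0^f)|\leq C\|x^\star U^k\|\|f\|_1$. Therefore
$$x^\star(x_0^f)=\int v(-t)^\top f(t)\,dt$$
for a locally bounded $v$ that vanishes on $(-\infty,0)$ and decays superexponentially. In particular,
$$x^\star(x_0)=\int v(-t)^\top\big(\dot x(t)-L(t)x_t\big)\,dt,\qquad\forall x\in C_c^1(\mathbb R,\mathbb C^n).$$
Taking $x$ supported in $(-\infty,-1)$ shows that $v$ solves (2.3) on $(1,\infty)$. Thus $v=0$, and the last identity gives $x^\star=0$. ∎

### 2.2 The rescaled characteristic operator

Let $\mathcal H:=L^2(\mathbb R/T\mathbb Z,\mathbb C^n)$ and $(Sp)(t):=p(t-1)$. Substituting $y=e^{\sigma t}p(t)$ in (2.1) gives the *characteristic operator*
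$$\Delta(\sigma)p:=\dot p+\sigma p-e^{-\sigma}BSp-\int e^{\sigma\theta}A(\cdot,\theta)p(\cdot+\theta)\,d\mu(\theta),$$
defined on periodic $H^1$ functions. It is Fredholm of index zero, and it fails to be invertible exactly when $e^{\sigma T}$ is a multiplier. The algebraic multiplicities agree, because the Jordan chains $p_0,\dots,p_k$ of $\Delta$ correspond to the Floquet solutions $e^{\sigma t}\sum_l\frac{t^l}{l!}p_{k-l}(t)$, see [18].

The characteristic operator of (2.3) is the transpose of $\Delta(\sigma)$ for the pairing $\langle q(-\cdot)^\top p\rangle$. Hence $\|\Delta(\sigma)^{-1}\|$ is the same for (2.1), for (2.3), and for their time translates.

Let $m$ be a large real number. Let $\Xi$ multiply the Fourier mode $e^{ik\omega t}$ by $\xi_k:=k\omega/m$, and define
$$P_m(\zeta):=\frac1m\Delta(-\log m-\zeta)=i\Xi-e^\zeta BS+\mathcal R_m(\zeta). \tag{2.4}$$
Since $\mu$ has no mass at $-1$, we have, locally uniformly in $\zeta$,
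$$\|\mathcal R_m(\zeta)\|\leq C\Big(\frac{\log m}m+\int m^{-1-\theta}\,d\mu(\theta)\Big)\to0.$$
Below, $W\subset\mathbb R$ is always a finite union of bounded intervals, and $\Pi_W$ is the projection onto the modes with $\xi_k\in W$. Its rank is $O(m)$.

### 2.3 Asymptotics of determinants

Let $\mathcal A$ be the $C^*$-algebra on $\mathcal H$ generated by $S$ and the continuous periodic matrix functions. The $k$th diagonal block of a finite sum $\sum_aM_aS^a$ is $\sum_a\langle M_a\rangle e^{-ik\omega a}$. Because $T$ is irrational, averaging the traces of these blocks over long intervals of $k$ gives
$$\operatorname{Tr}\Big(\sum_aM_aS^a\Big):=\langle\operatorname{tr}M_0\rangle,$$
and this extends to a positive trace on $\mathcal A$. The logarithm of the Fuglede–Kadison determinant is
$$\mathcal D(M):=\lim_{\varepsilon\downarrow0}\operatorname{Tr}\log\max\{|M|,\varepsilon\}\in[-\infty,\infty).$$
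It satisfies $\mathcal D(MM')=\mathcal D(M)+\mathcal D(M')$ and $\mathcal D(M^*)=\mathcal D(M)$, also for noninvertible elements [8].

Let $M(\xi)=\sum_aM_a\xi^a$ be a polynomial with coefficients in $\mathcal A$. We say that a bounded sequence of operators $Z_m$ on $\Pi_W\mathcal H$ has *symbol* $M$ if
$$\Big\|Z_m-\sum_a\Pi_WM_a\Xi^a\Pi_W\Big\|_{\rm HS}^2=o(m).$$
For a square matrix $Z$ with singular values $s_1(Z)\leq s_2(Z)\leq\cdots$, put
$$d_\varepsilon(Z):=\sum_j\log^+\frac\varepsilon{s_j(Z)},\qquad \ell_\varepsilon(Z):=\sum_j\log\max\{s_j(Z),\varepsilon\}.$$
Then $\log|\det Z|=\ell_\varepsilon(Z)-d_\varepsilon(Z)$.

**Lemma 2.3.** *Symbols respect sums, products and adjoints, and $\|(I-\Pi_W)M\Pi_W\|_{\rm HS}^2=o(m)$ for $M\in\mathcal A$.*

*Furthermore, let $\zeta$ range over a compact set and let the symbol $M_\zeta$ depend continuously on $\zeta$. Suppose that $Z_m(\zeta_m)$ has symbol $M_\zeta$ whenever $\zeta_m\to\zeta$. Let $\phi$ be continuous with*
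$$\frac1\omega\int_W\mathcal D(M_\zeta(\xi))\,d\xi\leq\phi(\zeta). \tag{2.5}$$
*Then the following statements hold uniformly in $\zeta$.*

1. *For every $\delta>0$ there is an $\varepsilon>0$ such that $\frac1m\ell_\varepsilon(Z_m(\zeta))\leq\phi(\zeta)+\delta$ for large $m$.*
2. *If (2.5) is an equality, then $\frac1m\ell_\varepsilon(Z_m(\zeta))\geq\phi(\zeta)-o(1)$ for every fixed $\varepsilon>0$.*

*Proof.* Let $g$ be a polynomial. The operator $g(\Xi)\Pi_W$ commutes with $S$ and with constant matrices, and its commutator with $e^{\pm i\omega t}$ has bounded Hilbert–Schmidt norm. By the Leibniz rule and density, $\|[M,g(\Xi)\Pi_W]\|_{\rm HS}^2=o(m)$ for all $M\in\mathcal A$. This proves the first sentence.

If $Z_m$ has symbol $M$, then $\frac1m\operatorname{tr}Z_m\to\frac1\omega\int_W\operatorname{Tr}M(\xi)\,d\xi$ by the definition of $\operatorname{Tr}$. Apply this to polynomials in $Z_m^*Z_m$ and use the Weierstrass theorem. We obtain
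$$\frac1m\ell_\varepsilon(Z_m(\zeta))\to\phi_\varepsilon(\zeta):=\frac1\omega\int_W\operatorname{Tr}\log\max\{|M_\zeta(\xi)|,\varepsilon\}\,d\xi,$$
uniformly in $\zeta$. As $\varepsilon\downarrow0$, the continuous functions $\phi_\varepsilon$ decrease to the left-hand side of (2.5). This gives part 2. Part 1 follows from Dini's theorem applied to $(\phi_\varepsilon-\phi)^+$. ∎

**Lemma 2.4.** *For $z\neq0$ we have $\mathcal D(z-BS)\leq\sum_j\max\{\log|z|,\chi_j\}$.*

*Proof.* For $|u|=1$, the traces of the powers of $|z-uBS|^2$ do not depend on $u$, since only terms of degree zero in $S$ contribute. Hence $\mathcal D(z-uBS)$ does not depend on $u$. Multiplying over the $N$th roots of unity gives
$$N\mathcal D(z-BS)=\mathcal D(z^N-B_NS^N). \tag{2.6}$$
Now $|z^N-B_NS^N|^2\leq2|z|^{2N}+2S^{-N}B_N^*B_NS^N$, and the logarithm is operator monotone. Therefore
$$\mathcal D(z-BS)\leq\frac{n\log2}N+\Big\langle\max_{0\leq k\leq n}\Big((n-k)\log|z|+\frac1N\log\|\wedge^kB_N\|\Big)\Big\rangle.$$
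Let $N\to\infty$ and use Kingman's theorem and bounded convergence. ∎

So for the symbol $i\xi-e^\zeta BS$, inequality (2.5) holds with
$$\phi_W(\zeta):=\frac1\omega\int_W\sum_{j=1}^n\max\{\log|\xi|,\operatorname{Re}\zeta+\chi_j\}\,d\xi. \tag{2.7}$$

### 2.4 A finite-dimensional reduction

Fix $R>\omega$ and write $\mathbb D_R:=\{|\zeta|<R\}$. Choose $K\geq e^{2R}\|B\|_\infty$ such that $\|P_m(\zeta)-i\Xi\|\leq K/2$ for $|\zeta|\leq2R$ and large $m$. Put $\Pi:=\Pi_{[-K,K]}$ and $\Pi^\perp:=I-\Pi$. Then $\Pi^\perp P_m\Pi^\perp$ has an inverse of norm at most $2/K$ on $\Pi^\perp\mathcal H$. The Schur complement
$$Y_m:=\Pi P_m\Pi-\Pi P_m\Pi^\perp(\Pi^\perp P_m\Pi^\perp)^{-1}\Pi^\perp P_m\Pi$$
is a uniformly bounded holomorphic matrix function of $\zeta$. Block elimination gives three properties.

- (S1) The zeros of $\det Y_m$ are the points where $P_m$ is not invertible, with the same multiplicities.
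- (S2) $\|P_m^{-1}\|\leq C(1+\|Y_m^{-1}\|)$.
- (S3) There is a linear map $q\mapsto p$ on $\Pi\mathcal H$ with $\Pi p=q$ and $P_mp=Y_mq$.

By Lemma 2.3, $Y_m(\zeta_m)$ has symbol $i\xi-e^\zeta BS$ whenever $\zeta_m\to\zeta$. Define
$$u_m(\zeta):=\frac1m\log|\det Y_m(\zeta)|,\qquad\phi(\zeta):=\phi_{[-K,K]}(\zeta)=\text{const}+\frac{2c}\omega e^{\operatorname{Re}\zeta}.$$
The functions $u_m$ are subharmonic. For each $\delta>0$, Lemmas 2.3 and 2.4 give an $\varepsilon>0$ such that
$$u_m\leq\phi+\delta-\frac1md_\varepsilon(Y_m)\quad\text{on }\mathbb D_{2R},\text{ for large }m. \tag{2.8}$$
We call a sequence $m\to\infty$ *$R$-saturating* if $\int_{\mathbb D_R}(u_m-\phi)\to0$ along it.

**Proposition 2.5.** *Suppose that an $R$-saturating sequence exists for arbitrarily large $R$. Then the Weyl law holds along some sequence, and every small solution of (2.1) or (2.3) satisfies*
$$\liminf_{\mathbb N\ni J\to\infty}J\,\|y\|_{L^2(J,\infty)}^{1/J}=0. \tag{2.9}$$
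*If every sequence is $R$-saturating for every $R$, then the Weyl law holds along every sequence.*

*Proof.* Along an $R$-saturating sequence, (2.8) implies that $u_m\to\phi$ in $L^1(\mathbb D_R)$. Taking Laplacians, we see that the zeros of $\det Y_m$, each with weight $1/m$, converge vaguely in $\mathbb D_R$ to the density $\frac c{\pi\omega}e^{\operatorname{Re}\zeta}$.

Put $r=m^{-T}$. By (S1), the rescaled multipliers $\lambda/r$ are the images of these zeros under $\zeta\mapsto e^{-T\zeta}$. This map carries the limiting density on a strip of height $\omega$ to $\nu$. Letting $R\to\infty$, along a diagonal sequence if necessary, proves both assertions on the Weyl law.

Since $\log^+(\varepsilon\|Y_m^{-1}\|)\leq d_\varepsilon(Y_m)$, inequality (2.8) and (S2) also give
$$\int_{\mathbb D_R}\log^+\|P_m(\zeta)^{-1}\|=o(m) \tag{2.10}$$
along the sequence. By Section 2.2, the same holds for (2.3) and for time translates. It therefore suffices to consider a small solution $y$ of (2.1) with $s=0$.

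Multiply $y$ by a smooth function that is $0$ for $t\leq1$ and $1$ for $t\geq2$, and call the product $w$. Then $f:=\dot w-L(t)w_t$ is bounded and supported in $[1,3]$. The transform
$$\hat w(\sigma)(t):=\sum_{k\in\mathbb Z}e^{-\sigma(t+kT)}w(t+kT)$$
is entire in $\sigma$ and satisfies $\Delta(\sigma)\hat w=\hat f$. For $\sigma=-\log m-\zeta$ with $\zeta\in\mathbb D_R$, we have $\|\hat f\|\leq Cm^3$.

By (2.10), the subharmonic function $\log^+\|\hat w\|$ has integral $o(m)$ over $\mathbb D_R$. It is therefore $o(m)$ uniformly on the segment $\zeta\in i[-\omega/2,\omega/2]$. Parseval's identity on this segment yields
$$\int_2^\infty m^{2t}|y(t)|^2\,dt\leq e^{o(m)}.$$
For $J=\lfloor\delta m\rfloor$ we get $J\|y\|_{L^2(J,\infty)}^{1/J}\leq\delta+o(1)$. As $\delta>0$ is arbitrary, (2.9) follows. ∎

## 3 Completeness of the Floquet solutions

We now show that the upper bound (2.8) is attained, first for a single equation and then in holomorphic families. Afterwards we return to nonlinear DDEs.

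### 3.1 Spectral decomposition of the leading cocycle

Put $B^\tau:=B(\cdot+i\tau)$, and let $\chi_j(\tau)$ be its Lyapunov exponents. Each sum $\chi_1+\dots+\chi_k$ is convex in $\tau$. We use two theorems of Avila, Jitomirskaya and Sadel [2].

- (AJS1) If $\chi_k(0)>\chi_{k+1}(0)$, then $\chi_1+\dots+\chi_k$ is affine near $\tau=0$ if and only if the cocycle has a continuous invariant dominated splitting whose dominant bundle has dimension $k$.
- (AJS2) The one-sided slopes of $\chi_1+\dots+\chi_k$ belong to $\bigcup_{l=1}^n\frac\omega l\mathbb Z$.

**Hypothesis 3.1.** The functions $\chi_1(\tau),\dots,\chi_n(\tau)$ are constant near $\tau=0$.

We then shrink $\rho$ so that they are constant for $|\tau|<2\rho$. If $B$ is real, the $\chi_j$ are even functions, so the hypothesis only asks that they be affine near $0$. This is regularity of the cocycle. For $n=1$, the hypothesis holds whenever $B$ has no real zeros and winding number zero, because $\log B$ is then periodic and holomorphic near $\mathbb R$.

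**Lemma 3.2.** *Assume Hypothesis 3.1 and let $|z|\notin\{e^{\chi_1},\dots,e^{\chi_n}\}$. Then $z-B^\tau S$ is invertible for $|\tau|\leq\rho$. If also $z\neq0$, then equality holds in Lemma 2.4.*

*Proof.* The sum of all exponents is $\langle\log|\det B^\tau|\rangle$. Since it is constant, Jensen's formula shows that $\det B$ has no zeros in the strip.

By (AJS1), each $B^\tau$ has a continuous invariant splitting into bundles that carry a single exponent $\chi$. The rotation is uniquely ergodic, so by [9] the $N$-fold products on such a bundle and their inverses have norms at most $e^{N\chi+o(N)}$ and $e^{-N\chi+o(N)}$, uniformly in $t$. On the sections of this bundle, the spectrum of $B^\tau S$ thus lies on the circle of radius $e^\chi$. This proves invertibility.

Complex vector bundles over the circle are trivial. After a continuous conjugation, which preserves $\mathcal D$, we may write $B=B_>\oplus B_<$, where the blocks carry the exponents above and below $\log|z|$. Then
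$$z^N-(BS)^N=\big(-(B_>S)^N\oplus z^N\big)(I+o(1)),\qquad N\to\infty.$$
Now use (2.6) and the fact that $\mathcal D(B_>S)=\langle\log|\det B_>|\rangle$ is the sum of the exponents above $\log|z|$. ∎

The symbol $i\xi-e^\zeta B^\tau S$ can therefore be singular only at the *critical frequencies* $\xi=\pm e^{\operatorname{Re}\zeta+\chi_j}$, and these do not depend on $\tau$. This leads to the following estimate, proved in Appendix A.

**Lemma 3.3.** *Assume Hypothesis 3.1. Let $\zeta$ range over a compact set, and let $V$ be a finite union of bounded open intervals containing all corresponding critical frequencies. Let $\psi\in C^2(\mathbb R,\mathbb R)$ have a compactly supported derivative with $|\psi'|\leq\rho$, and put $G:=e^{m\psi(\Xi)}$. There is a constant $C$ such that, for large $m$ and all $p\in H^1$,*
$$\|(1+|\Xi|)Gp\|\leq C\big(\|GP_m(\zeta)p\|+\|\Pi_VGp\|\big).$$

### 3.2 A lower bound for the determinant

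We restrict $P_m$ to windows of width $O(\eta)$ around the critical frequencies. Moving $\zeta$ by $O(\eta)$ pushes these frequencies out of the windows. By subharmonicity, the determinant on the windows can then fall below its upper bound only by a factor $e^{-O(\eta^2m)}$, on average. The coupling to the other frequencies is of size $e^{-\text{const}\cdot\eta m}$, which is much smaller when $\eta$ is small.

**Proposition 3.4.** *Under Hypothesis 3.1, $u_m\to\phi$ in $L^1_{\rm loc}(\mathbb D_{2R})$. In particular, every sequence is $R$-saturating.*

*Proof.* Fix $\zeta_*\in\mathbb D_{2R}$. Let $\eta>0$ be small, with $10\eta$ below every gap between distinct exponents. Put
$$W(a):=\{\xi:\big|\log|\xi|-\operatorname{Re}\zeta_*-\chi_j\big|<a\text{ for some }j\},\qquad W:=W(4\eta),\qquad\zeta_0:=\zeta_*+5\eta.$$
The constants $C_1,C_2,C_3>0$ below do not depend on $\eta$. The constants $C,C'$ may.

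*Step 1: the determinant on the windows.* Define on $\Pi_W\mathcal H$ the holomorphic matrix function
$$Z_m(\zeta):=(P_m(\zeta_0)\Pi_W)^*P_m(\zeta)\Pi_W.$$
Its symbol is $(i\xi-e^{\zeta_0}BS)^*(i\xi-e^\zeta BS)$. By Lemma 3.2 and the multiplicativity of the determinant, (2.5) is an equality for the function $\phi_W(\zeta_0)+\phi_W(\zeta)$.

The Lipschitz constant of $\phi_W$ is at most $n|W|/\omega=O(\eta)$. Part 1 of Lemma 2.3 thus gives an $\varepsilon>0$ such that, for large $m$,
$$\frac1m\ell_\varepsilon(Z_m(\zeta))\leq2\phi_W(\zeta_0)+C_1\eta^2,\qquad|\zeta-\zeta_0|\leq6\eta.$$
The critical frequencies of $\zeta_0$ lie outside $\overline W$. Lemma 3.3, with $\psi=0$ and $V\cap W=\emptyset$, shows that the singular values of $Z_m(\zeta_0)$ are bounded away from zero. Part 2 of Lemma 2.3, used with a threshold below this bound, gives for large $m$
$$\frac1m\log|\det Z_m(\zeta_0)|\geq2\phi_W(\zeta_0)-\eta^2.$$
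Since $\log|\det Z_m|$ is subharmonic, the mean of $d_\varepsilon(Z_m)$ over the disk $|\zeta-\zeta_0|\leq6\eta$ is at most $(C_1+1)\eta^2m$. This disk contains the disk $|\zeta-\zeta_*|\leq\eta$, and $d_\varepsilon\geq0$. Hence there are points $\zeta_m$ with
$$|\zeta_m-\zeta_*|\leq\eta,\qquad d_\varepsilon(Z_m(\zeta_m))\leq C_2\eta^2m. \tag{3.1}$$

*Step 2: comparison of singular values.* Write $P,Y,Z$ for the operators at $\zeta_m$. Choose $\psi$ with $0\leq\psi\leq C_3\eta$ and $|\psi'|\leq\rho$, equal to $0$ on $W(3\eta)$ and to $C_3\eta$ outside $W$. Lemma 3.3 with $V=W(3\eta)$ gives
$$\|(1+|\Xi|)(I-\Pi_W)p\|\leq C\big(\|Pp\|+e^{-C_3\eta m}\|p\|\big). \tag{3.2}$$
Suppose that $s_j(Y)\leq1/(4C)$. By (S3), there is a $j$-dimensional space on which $\|Pp\|\leq s_j(Y)\|p\|$. On this space, (3.2) implies that $\|\Pi_Wp\|\geq\frac12\|p\|$ for large $m$. It also bounds $P\Pi_Wp=Pp-P(I-\Pi_W)p$. The min-max principle therefore yields
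$$s_j(Z)\leq C'\big(s_j(Y)+e^{-C_3\eta m}\big).$$
On the other hand, (3.1) gives $s_j(Z)\geq\varepsilon e^{-C_2\eta^2m}$. If $\eta<C_3/C_2$, the exponential term can be absorbed for large $m$, so that $s_j(Z)\leq2C's_j(Y)$. With $\varepsilon':=\min\{1/(4C),\varepsilon/(2C')\}$, we conclude that
$$d_{\varepsilon'}(Y)\leq d_\varepsilon(Z)\leq C_2\eta^2m.$$
Part 2 of Lemma 2.3, applied to $Y_m$, now gives
$$u_m(\zeta_m)\geq\phi(\zeta_m)-C_2\eta^2-o(1). \tag{3.3}$$

*Step 3: passage to the limit.* We use the compactness theorem for subharmonic functions and Hartogs' lemma [13, Section 3.2]. By (2.8) and (3.3), every subsequence of $(u_m)$ has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $u\leq\phi$, and
$$\sup_{|\zeta-\zeta_*|\leq\eta}(u-\phi)\geq-C_2\eta^2.$$
Let $\eta\downarrow0$. Upper semicontinuity gives $u(\zeta_*)\geq\phi(\zeta_*)$. Since $\zeta_*$ was arbitrary, $u=\phi$. ∎

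We can now state the main result for systems.

**Theorem 3.5 (Floquet theorem).** *Let $L$ be analytic and $T$-periodic with $T$ irrational. Suppose that $\det B\not\equiv0$ and that Hypothesis 3.1 holds. Then (2.1) is complete and all its small solutions are trivial. The Weyl law (2.2) holds as $r\downarrow0$. In particular, (1.5) holds and the arguments of the multipliers are equidistributed.*

*Proof.* Propositions 3.4 and 2.5 give (2.2). Summing over dyadic annuli gives (1.5). The same propositions give (2.9) for all small solutions of (2.1) and (2.3). Since $B(t)$ is invertible for all $t$, these solutions are trivial by Proposition B.1. Now apply Lemma 2.2. ∎

**Remark 3.6.** The hypothesis cannot be dropped. For $\dot y(t)=e^{i\omega t}y(t-1)$, the Fourier coefficients of an element of $\ker\Delta(\sigma)$ satisfy $|p_{k-1}|=|e^\sigma||\sigma+ik\omega||p_k|$. Letting $k\to-\infty$ shows that $p=0$ unless $\sigma\in i\omega\mathbb Z$. So the only multiplier is $1$, and the equation is not complete. Written as a real planar system, it has $\chi_1(\tau)=\omega|\tau|$.

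### 3.3 Feedback that changes sign

A real coefficient with zeros violates Hypothesis 3.1, but its complex perturbations often satisfy it. The next result transfers the conclusion back to real parameters. Recall that a *polar* set is a set of logarithmic capacity zero. Such a set has Hausdorff dimension zero.

**Proposition 3.7.** *Let $L_\beta(t)$ be $T$-periodic in $t$ and holomorphic in $(\beta,t)$ on the product of a disk $\Omega$ and a strip around $\mathbb R$, with $\det B_\beta\not\equiv0$ for each $\beta$. Suppose that Hypothesis 3.1 holds for almost every $\beta\in\Omega$ with respect to area. Then, for all $\beta\in\Omega$ outside a polar set, $R$-saturating sequences exist for all integers $R>\omega$.*

*Proof.* Countable unions of polar sets are polar, so we may fix $R$ and pass to a relatively compact subdisk. There $K$ can be chosen independently of $\beta$, and $Y_m$ is holomorphic in $(\beta,\zeta)$. For large integers $m$, the functions
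$$I_m(\beta):=\int_{\mathbb D_R}u_m(\beta,\zeta)\,d^2\zeta$$
are subharmonic and uniformly bounded above.

The function $I(\beta):=\int_{\mathbb D_R}\phi(\beta,\zeta)\,d^2\zeta$ is subharmonic as well. Indeed, the integrand in (2.7) equals
$$\max_k\big((n-k)\log|\xi|+k\operatorname{Re}\zeta+\chi_1+\dots+\chi_k\big),$$
and $\chi_1+\dots+\chi_k$ is a decreasing limit of subharmonic functions of $\beta$, obtained by taking $N=2^i$ in its definition.

Proposition 3.4 gives $I_m\to I$ almost everywhere. By the Brelot–Cartan theorem [22, Section 3.4], $\limsup I_m$ coincides outside a polar set with a subharmonic function. That function equals $I$ almost everywhere, hence everywhere. So outside a polar set, a subsequence of $I_m(\beta)$ tends to $I(\beta)$. ∎

**Theorem 3.8 (Sign-changing feedback).** *Let $T$ be irrational. Let $a_\beta(t)$ and $b_\beta(t)$ be real, $T$-periodic in $t$, and analytic in $(\beta,t)$ for $\beta$ in an open interval. Assume one of the following conditions.*

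1. *$b_\beta=b+\beta$ for a fixed function $b$.*
2. *For every $\beta$, the zeros $t_1(\beta),\dots,t_{2d}(\beta)$ of $b_\beta$ in a period are simple, and there is a number $v$ such that $d$ of the velocities $t_i'(\beta)$ are larger than $v$ and the other $d$ are smaller.*

*Then, for all $\beta$ outside a polar set, the equation*
$$\dot y(t)=a_\beta(t)y(t)+b_\beta(t)y(t-1)$$
*is complete and all its small solutions are trivial. Moreover, the Weyl law holds along a sequence, with $c=\exp\langle\log|b_\beta|\rangle$.*

*Proof.* In case 1, discard the finitely many $\beta$ for which $-\beta$ is a critical value of $b$. The velocities are then $-1/b'(t_i)$, and their signs alternate. So it suffices to treat case 2 near a given $\beta_0$. After translating time by $v(\beta-\beta_0)$, we may assume that $v=0$.

Choose a thin closed strip $|\operatorname{Im}t|\leq\tau_0$ in which $b_{\beta_0}$ has only its real zeros. Since $b_{\beta_0}$ is real, its winding numbers along the two boundary lines are opposite. By the argument principle, the one along the upper line is $-d$.

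For complex $\beta$ near $\beta_0$, this winding number is unchanged, and the zeros in the strip are the holomorphic continuations $t_i(\beta)$. The sign of $\operatorname{Im}t_i(\beta)$ is that of $t_i'(\beta_0)\operatorname{Im}\beta$. Thus, for nonreal $\beta$, exactly $d$ zeros lie above the real axis and none lies on it. The winding number along the real axis is then $-d+d=0$, so Hypothesis 3.1 holds.

For real $\beta$ outside a polar set, Propositions 3.7 and 2.5 now give the Weyl law along a sequence. They also give (2.9) for the small solutions of the equation and of its transpose. These solutions are trivial by Proposition B.2, and Lemma 2.2 applies. ∎

### 3.4 The special case of cycles in classical DDEs

We call a cycle *complete* if its linearization is complete. In that case, the stable subspace $X_-(s)$ used in the center manifold construction of [16] is the closed span of the $E_\lambda(s)$ with $|\lambda|<1$, as one sees by projecting (1.3).

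**Corollary 3.9.** *Let $F$ in (1.1) be analytic, and let $\gamma$ be a periodic solution with irrational period $T$. Then $\gamma$ is complete, and its multipliers satisfy (1.5), in each of the following cases.*

1. *The matrices $B(t)$ are invertible and the cocycle has a dominated splitting into lines. This includes every scalar equation, with any number of delays, in which the coefficient of the maximal delay has no zeros along the cycle.*
2. *We have $T\leq T_0$ and $\|\gamma-\bar x\|_\infty\leq\delta$. Here $\bar x$ is an equilibrium at which $DF(\bar x)$ has an invertible mass $B_0$ at $-1$, the bound $T_0$ is arbitrary, and $\delta>0$ depends only on $F$, $\bar x$ and $T_0$.*

*Proof.* We verify Hypothesis 3.1. In case 1, the exponents are affine near $\tau=0$ by (AJS1) and Jensen's formula. They are also even, hence constant.

In case 2, the map $u\mapsto(t\mapsto F(u_t))$ is a holomorphic vector field near $\bar x$ in the space of continuous $T$-periodic functions. It vanishes at $\bar x$, and its Lipschitz constant is independent of $T$. The curve $s\mapsto\gamma(\cdot+s)$ is one of its integral curves. Solving in complex time extends $\gamma$ to a strip $|\operatorname{Im}t|\leq\rho_0$, independent of $\gamma$, on which $|\gamma-\bar x|\leq2\delta$.

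Hence $B\to B_0$ uniformly on this strip as $\delta\to0$. By the roughness of exponential dichotomies, the $\chi_j(\tau)$ converge to the logarithms of the moduli of the eigenvalues of $B_0$, uniformly in $\tau$ and $T$. By convexity, the slopes of each $\chi_1+\dots+\chi_k$ on $|\tau|\leq\rho_0/2$ tend to zero. Once they are smaller than $2\pi/(nT_0)$ in absolute value, they vanish by (AJS2). ∎

The last result concerns non-monotone feedback, as in equations of Mackey–Glass type.

**Corollary 3.10.** *Consider the scalar equation $\dot x(t)=f(x(t),x(t-1),\alpha)$ with $f$ analytic and $\alpha\in\mathbb R^p$. Let $\gamma_\alpha$ be an analytic family of cycles with analytic period $T(\alpha)$, defined near $\alpha_0$. Suppose that $t\mapsto D_2f(\gamma_\alpha(t),\gamma_\alpha(t-1),\alpha)$ has only simple zeros $t_i(\alpha)$. Assume that, at $\alpha_0$, we have $dT\neq0$ and the numbers $dt_i(e)$ are pairwise distinct for some nonzero $e\in\ker dT$. Then $\gamma_\alpha$ is complete for almost every $\alpha$ near $\alpha_0$.*

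*Proof.* Choose analytic coordinates $(T,\beta,\alpha')$ with $\partial/\partial\beta=e$ at $\alpha_0$. Let $\mathcal N$ be the set of parameters for which the linearization or its transpose has a nontrivial small solution. Restarting such a solution at a later time gives a continuous initial function, which is nonzero because the zeros $t_i$ are isolated. So $\mathcal N$ is the projection of a Borel set of parameters, starting times and initial functions, and is therefore Lebesgue measurable.

By the proof of Theorem 3.8, $\mathcal N$ meets each $\beta$-line with irrational $T$ in a null set. Apply Fubini's theorem and Lemma 2.2. ∎

## 4 Conclusion and outlook

We have shown that, for irrational periods, regularity of the cocycle at the maximal delay implies completeness and a Weyl law for analytic systems of DDEs. The shorter delays affect neither conclusion. For scalar equations with one delay, sign changes of the feedback destroy completeness only for exceptional parameters.

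Several questions remain open. We have not shown that the exceptional set in Theorem 3.8 is empty, nor have we verified the transversality condition of Corollary 3.10 for a specific model. For real systems that are not regular, Remark 3.6 shows that completeness can fail, and it is natural to ask whether it is still typical. Finally, completeness is a statement about density. Convergence of Floquet series would require bounds on the spectral projections that our estimates do not provide.

## Appendix A. The weighted estimate

*Proof of Lemma 3.3.* Put $w:=Gp$ and $\tilde P:=GP_m(\zeta)G^{-1}$. Conjugation by $G$ leaves translations unchanged. It replaces multiplication by $B$ with the matrix
$$\tilde B_{kl}=\hat B_{k-l}\,e^{m(\psi(\xi_k)-\psi(\xi_l))},\qquad|\tilde B_{kl}|\leq Ce^{-\rho\omega|k-l|},$$
where $\hat B_k$ are the Fourier coefficients of $B$. The same bound holds for each $A(\cdot,\theta)$. Hence $\tilde P=i\Xi-e^\zeta\tilde BS+o(1)$ in operator norm.

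Choose an open set $V'$ that contains the critical frequencies and has closure in $V$. By Lemma 3.2 and compactness, there is a $c_1>0$ such that
$$\|(i\xi-e^\zeta B^\tau S)q\|\geq c_1(1+|\xi|)\|q\|,\qquad\xi\notin V',\ |\tau|\leq\rho. \tag{A.1}$$
Take a real $g\in C_c^\infty(\mathbb R)$ with $\sum_{a\in\mathbb Z}g(\cdot-a)^2=1$. Let $g_a$ multiply the $k$th mode by $g(k/\sqrt m-a)$. On the support of $g_a$, the frequencies $\xi_k$ lie within $O(m^{-1/2})$ of $\xi^a:=a\omega/\sqrt m$.

Put $\tau_a:=-\psi'(\xi^a)$. For $l$ in that support, the mean value theorem gives
$$\big|\tilde B_{kl}-\hat B_{k-l}e^{-\omega(k-l)\tau_a}\big|\leq Cm^{-1/2}|k-l|^2e^{-\rho\omega|k-l|}.$$
Therefore, uniformly in $a$,
$$\|\tilde Pg_aw-(i\xi^a-e^\zeta B^{\tau_a}S)g_aw\|=o(1)\|g_aw\|.$$
If $\xi^a\notin V'$, then (A.1) gives $\|(1+|\Xi|)g_aw\|\leq C\|\tilde Pg_aw\|$. If $\xi^a\in V'$, then $g_aw=g_a\Pi_Vw$ for large $m$, and so $\|(1+|\Xi|)g_aw\|\leq C\|g_a\Pi_Vw\|$.

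Finally, $\sum_a|g(k/\sqrt m-a)-g(l/\sqrt m-a)|^2\leq C|k-l|^2/m$. Together with the exponential decay of $\tilde B_{kl}$, this yields $\sum_a\|[\tilde P,g_a]w\|^2=o(1)\|w\|^2$. Summing the squared estimates over $a$ gives
$$\|(1+|\Xi|)w\|^2\leq C\big(\|\tilde Pw\|^2+\|\Pi_Vw\|^2\big)+o(1)\|w\|^2,$$
and the last term can be absorbed. ∎

## Appendix B. Uniqueness at the factorial rate

We show that (2.9) forces a small solution to be trivial. Condition (2.9) is unaffected by time translations, so we take $s=0$ in Definition 2.1.

### B.1 Invertible leading coefficient

The proof uses test functions with analytic-type bounds up to a finite order, a device due to Ehrenpreis.

**Proposition B.1.** *If $B(t)$ is invertible for all real $t$, then every small solution of (2.1) that satisfies (2.9) is trivial.*

*Proof.* Shrink $\rho$ so that $B^{-1}$ is also bounded on the strip. For row vector functions $v$, put
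$$(\mathcal Lv)(t):=\dot v(t)+v(t+1)B(t+1)+\int v(t-\theta)A(t-\theta,\theta)\,d\mu(\theta).$$
Integration by parts gives $\int(\mathcal Lv)\,y=0$ for all $v\in C_c^1(0,\infty)$.

Fix a smooth row vector function $g$ with compact support in $(-1+3\varepsilon,\infty)$. Let $g_J$ be its convolution with $2J$ copies of the uniform probability density on $[-\varepsilon/J,\varepsilon/J]$. Then $g_J\to g$ uniformly, its support lies within $2\varepsilon$ of that of $g$, and $|g_J^{(k)}|\leq\|g\|_\infty(J/\varepsilon)^k$ for $k\leq2J$.

We solve $\mathcal Lv=g_J$ in the form
$$v(t)=\Big[g_J(t-1)-\dot v(t-1)-\int v(t-1-\theta)A(t-1-\theta,\theta)\,d\mu(\theta)\Big]B(t)^{-1}. \tag{B.1}$$
Consider the functions on $(-\infty,J+3]$ that vanish for $t\leq\varepsilon$ and are $C^k$ for $t\leq J+3-k$, for every $k$. They form a Banach space with the norm
$$\|v\|_J:=\sup\{(QJ)^{-t}(MJ)^{-k}|v^{(k)}(t)|:k\geq0,\ t+k\leq J+3\},$$
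where $M:=\max\{1/\varepsilon,4/\rho\}$ and $Q\geq1$ is chosen below.

Let $J\geq3$, so that only $k\leq2J$ occur. By Cauchy's estimates and the Leibniz rule, multiplication by a function that is holomorphic and bounded by $C$ on the strip has norm at most $C\sum_l(2/\rho M)^l\leq2C$. The linear part of (B.1) therefore has norm at most
$$C'\Big(\frac MQ+\int(QJ)^{-1-\theta}\,d\mu(\theta)\Big).$$
This is at most $\frac12$ for a suitable fixed $Q$ and all large $J$. So (B.1) has a solution with $\|v\|_J$ bounded independently of $J$.

Cut $v$ off smoothly between $J+1$ and $J+2$. The resulting test function satisfies $\mathcal Lv=g_J$ for $t\leq J$ and $\mathcal Lv=0$ for $t\geq J+2$. Hence, for large $J$,
$$\Big|\int g_J\,y\Big|\leq CJ(QJ)^{J+2}\|y\|_{L^2(J,\infty)}.$$
By (2.9), the right-hand side tends to zero along a sequence. Thus $\int g\,y=0$ for every test function $g$ on $(-1,\infty)$. ∎

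### B.2 Scalar equations with zeros

When $b$ has zeros, (B.1) cannot be used. We instead compare the solution with a rapidly oscillating one and count sign changes.

**Proposition B.2.** *Let $a$ and $b\not\equiv0$ be real, analytic and $T$-periodic. Then every small solution of (1.4) that satisfies (2.9) is trivial.*

*Proof.* We may assume that $y$ is real. Multiplying $y$ by $\exp(-\int_0^ta)$ reduces the equation to the case $a=0$, with a new coefficient $b$ of the same kind. By (2.9) and the equation,
$$\liminf_{J\to\infty}J\sup_{s\in I}|y(s+J)|^{1/J}=0 \tag{B.2}$$
for every compact interval $I\subset(1,\infty)$. Since $b\neq0$ almost everywhere, it suffices to show that $y=0$ on $(1,\infty)$.

Suppose not. After scaling, $y\geq1$ on some $I=[s_0,s_0+z_0]\subset(1,\infty)$ with $z_0<\min\{\rho,1\}$. As $\log|b|$ is integrable, Birkhoff's theorem lets us choose $s_0$ such that $\prod_{j=1}^J|b(s_0+j)|\geq c_0^J$ for all $J$, with some $c_0>0$. Let $\bar b$ bound $|b|$ on the strip, and let $d$ bound the number of zeros of $b$ in any real unit interval. Fix $J\geq1$ and put $q:=(d+2)J$.

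*Step 1: estimates for minors.* For $|z|<\rho$ and $r,s\in[0,1]$, define $w_j(s):=b(s_0+j+zs)$ and
$$\mathcal G(s,r):=\int_{r<s^1<\dots<s^J<s}w_1(s^1)\cdots w_J(s^J)\,ds^1\cdots ds^J.$$
For increasing $k$-tuples, write $\mathbf r\prec\mathbf s$ if $r_1<s_1\leq r_2<\dots\leq r_k<s_k$. The determinant $\det[\mathbf 1(s_i>r_l)]$ equals $1$ if $\mathbf r\prec\mathbf s$, and $0$ otherwise. The Cauchy–Binet formula for kernels [15] thus gives
$$\det[\mathcal G(s_i,r_l)]_{i,l=1}^k=\int_{\mathbf r\prec\mathbf s^1\prec\dots\prec\mathbf s^J\prec\mathbf s}\ \prod_{j=1}^J\prod_{i=1}^kw_j(s_i^j). \tag{B.3}$$
Let $M_k$ be the supremum of the absolute values of these minors. Each $\mathbf s^j$ is increasing, so
$$M_k\leq(\bar b^k/k!)^J\leq(e\bar b/k)^{kJ}. \tag{B.4}$$

For a lower bound, take $k=2q$, $r_i=2i/(3k)$ and $s_i=(2i+J)/(3k)$. The domain in (B.3) then contains the box $2i+j-1<3ks_i^j<2i+j$. At $z=0$ the weights are constant, so this minor has absolute value at least $(c_0/3k)^{kJ}$.

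The minor is holomorphic in $z$. Hence $\frac1{kJ}\log|\det|+\log k$ is subharmonic on $|z|<\rho$, at most $\log(e\bar b)$ everywhere, and at least $\log(c_0/3)$ at $z=0$. Apply the two-constants theorem to the disk slit along $[z_0/2,z_0]$. We obtain a real $z\in[z_0/2,z_0]$ for which
$$M_{2q}\geq(\kappa/2q)^{2qJ},$$
with $\kappa>0$ independent of $J$. Fix this $z$. By (B.4), $M_{2q}/M_q\geq\Lambda^q$, where $\Lambda:=(\kappa^2/(4e\bar bq))^J$. So there is a $k\in(q,2q]$ with $M_k\geq\Lambda M_{k-1}>0$.

*Step 2: an oscillating comparison function.* Choose nodes for which the $k\times k$ minor has absolute value at least $M_k/2$. By Cramer's rule, the entries of the inverse matrix are at most $2/\Lambda$ in absolute value. Put $\varepsilon:=\Lambda/(16q^2)$. There are then real numbers $e_l$ with
$$\sum_le_l\,\mathcal G(s_i,r_l)=(-1)^i\varepsilon,\qquad\sum_l|e_l|\leq\tfrac12.$$
Define $p_0:=\sum_le_l\mathbf 1_{(r_l,1]}$ and $p_j(s):=\int_0^sw_jp_{j-1}$. Then $|p_0|\leq\frac12$ and $p_J(s_i)=(-1)^i\varepsilon$.

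*Step 3: counting sign changes.* The functions $u_j(s):=z^{-j}y(s_0+j+zs)$ satisfy $u_j'=w_ju_{j-1}$ on $[0,1]$, just as the $p_j$ do, and $u_0-p_0\geq\frac12$. Multiplication by $w_j$ adds at most $d$ sign changes, and integration adds at most one. So $u_J-p_J$ has at most $(d+1)J<q$ sign changes.

If $\sup|u_J|<\varepsilon$, then $u_J-p_J$ would alternate in sign at the $k>q$ points $s_i$, which is impossible. Therefore
$$\sup_{s\in I}|y(s+J)|\geq\Big(\frac{z_0}2\Big)^J\frac\Lambda{16q^2}\geq\Big(\frac{c_2}J\Big)^J,$$
with $c_2>0$ independent of $J$. This contradicts (B.2). ∎
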